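\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[A short proof of the Coskun--Riedl bound]{A short proof of the Coskun--Riedl genus bound for very general surfaces in $\PP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 32Q45, 14H50. Secondary: 14J70, 14J29}
\keywords{Algebraic hyperbolicity, quintic surfaces, normal bundles, extension classes}

\begin{abstract}
We give a short proof of the theorem of Coskun and Riedl that an integral curve of degree $dk$ and geometric genus $g$ on a very general surface of degree $d\geq 5$ in $\PP^3$ satisfies $2g-2\geq dk(d-5)+k$. The proof examines the annihilator of one cohomology class on the curve. It uses no families of curves, group actions, kernel bundles or scrolls.
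\end{abstract}

\maketitle

\section{Introduction}

Following Demailly \cite{Demailly}, one calls a complex projective variety \emph{algebraically hyperbolic} when the degree $e$ and the geometric genus $g$ of its integral curves satisfy
$$2g-2\geq \epsilon e$$
with a constant $\epsilon>0$ independent of the curve. The notion is modeled on Kobayashi hyperbolicity, which for a compact complex manifold amounts to the absence of nonconstant entire curves \cite{Brody}. Demailly showed that the analytic property implies the algebraic one, and he conjectured the converse. For surfaces in $\PP^3$, the algebraic side comes down to the following question.

\begin{question}
How small can the geometric genus of a curve of degree $e$ on a very general surface of degree $d$ be?
\end{question}

After work of Clemens \cite{Clemens} and Ein \cite{Ein}, Xu \cite{Xu} proved that $2g-2>(d-5)e$ for $d\geq 5$. This gives algebraic hyperbolicity for $d\geq 6$, but on a quintic it only rules out rational and elliptic curves. Coskun and Riedl \cite{CR} supplied the missing linear term. The purpose of this note is to give a simpler proof of their theorem.

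\begin{theorem}[Coskun--Riedl]\label{thm-main}
On a very general surface of degree $d\geq 5$ in $\PP^3$, every integral curve of degree $e$ and geometric genus $g$ satisfies
$$2g-2\geq (d-5)e+\frac{e}{d}.$$
For $e=dk$, this says that $g\geq \frac{dk(d-5)+k}{2}+1$.
\end{theorem}

For $d=5$ the inequality reads $2g-2\geq e/5$, which is the following statement.

\begin{corollary}[Coskun--Riedl]
Algebraic hyperbolicity holds, with $\epsilon=1/5$, for a very general quintic surface.
\end{corollary}

The proof in \cite{CR} has two stages. The first follows \cite{Ein, Voisin, Pacienza, ClemensRan}. It places the curve in a $GL_4$-invariant family over a base \'etale over the space of surfaces, normalizes the family, and compares its vertical tangent sheaf with that of the universal surface. This presents the normal sheaf of the curve as a quotient of the kernel bundle of $\OO_{\PP^3}(d)$, and hence of a sum of copies of $\Omega_{\PP^3}(1)$. The second stage converts a rank one quotient of $\Omega_{\PP^3}(1)$ into a scroll containing the curve, and bounds the degree of the scroll using the Noether--Lefschetz theorem. Later versions of the method \cite{CR2, Yeong, LouZhao, Seo} keep both stages. The shortest form of the second stage that we know is \cite[Lemma 3.3]{Seo}, where B\'ezout's theorem and the absence of lines replace the Noether--Lefschetz theorem.

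Our proof stays on one curve and concerns one cohomology class, the class $\xi$ of the normal bundle sequence. If $\xi=0$, the normal bundle is positive and the bound is immediate; this observation removes the need for a group action. Differentiating the equation of the surface shows that all forms of degree $d$ annihilate $\xi$. So if $\xi\neq 0$, some nonzero multiple of $\xi$ is annihilated by all linear forms. Such a class gives four sections of a line bundle, and substituting them into the equation of the surface yields the bound.

Several of the ingredients have precedents. That the curve follows the surface to first order in every direction is the starting point of \cite{Clemens} and \cite{Xu}; see also \cite{Wang}. Producing first order deformations from derivations of the ground field is a standard device of differential algebra \cite{Buium}. Passing to a multiple of $\xi$ is the counterpart of multiplying by a form of degree $d-1$ in \cite{ClemensRan}. Proposition \ref{prop-linear} is a cohomological version of the scroll inequality of \cite{CR, Seo}, for which we give a direct proof (see Remark \ref{rem-scroll}). No result of these works is assumed below.

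\subsection*{Organization of the paper} In \S\ref{sec-prelim}, we define $\xi$ and show that forms of degree $d$ annihilate it. In \S\ref{sec-proof}, we deduce Theorem \ref{thm-main}.

\section{Preliminaries}\label{sec-prelim}

This section fixes notation and proves Lemma \ref{lem-annihilate}. Varieties are defined over $\CC$ and carry the Zariski topology.

Let $X\subset\PP^3$ be defined by a form $F$ of degree $d\geq 5$ whose coefficients are algebraically independent over $\QQ$. This condition excludes only countably many hypersurfaces in the space of forms, so it suffices to prove Theorem \ref{thm-main} for such $X$. The surface $X$ is smooth and contains no line. Indeed, the singular surfaces and the surfaces containing a line form proper closed subsets defined over $\QQ$; the second is proper because lines depend on $4$ parameters and each imposes $d+1>4$ conditions.

Let $h\colon C\to X$ be the normalization of an integral curve of degree $e$ and geometric genus $g$. Write $\OO_C(1)=h^*\OO_{\PP^3}(1)$, and let $x=(x_0,\dots,x_3)$ be the vector of coordinates, regarded as sections of $\OO_C(1)$. Thus $x$ vanishes nowhere and $F(x)=0$.

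Let $T\subset h^*T_X$ be the saturation of the subsheaf $dh(T_C)$, and set
$$N=h^*T_X/T,\qquad E=h^*T_{\PP^3}/T.$$
Then $N$ is a line bundle. Since $\deg T\geq 2-2g$ and $K_X=\OO_X(d-4)$, we have
\begin{equation}\label{eq-degree}
2g-2\geq (d-4)e+\deg N.
\end{equation}
The normal bundle sequence of $X$ in $\PP^3$ induces an extension
\begin{equation}\label{eq-extension}
0\longrightarrow N\longrightarrow E\xrightarrow{\ dF\ }\OO_C(d)\longrightarrow 0.
\end{equation}
By the Euler sequence, $E$ is a quotient of $\OO_C(1)^{4}$, and $dF$ sends the image of $(w_0,\dots,w_3)$ to $\sum_i w_i\,\frac{\partial F}{\partial x_i}(x)$. Let
$$\xi\in H^1(C,N(-d))$$
be the class of \eqref{eq-extension}. For a form $P$ of degree $j$, we write $P\xi\in H^1(C,N(j-d))$ for the product of $\xi$ with the section $P(x)$.

\begin{lemma}\label{lem-annihilate}
For every form $G$ of degree $d$, we have $G\xi=0$.
\end{lemma}

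\begin{proof}
The coboundary map of \eqref{eq-extension} sends $G(x)$ to $G\xi$, so we must lift $G(x)$ to a section of $E$.

A derivation of $\CC$ can be prescribed arbitrarily on a transcendence basis over $\QQ$. Hence there is a derivation $\delta\colon\CC\to\CC$ taking each coefficient of $F$ to the corresponding coefficient of $-G$. Cover $C$ by affine open sets $U$ on which $\OO_C(1)$ is trivial and which are \'etale over $\operatorname{Spec}\CC[t]$. Extend $\delta$ to $\CC[t]$ by $\delta t=0$. Derivations extend along \'etale maps, so $\delta$ extends to a derivation $D$ of $\OO_U$.

In a trivialization of $\OO_C(1)$ over $U$, the vector $Dx=(Dx_0,\dots,Dx_3)$ is a section of $\OO_C(1)^4$. Its image in $E$ depends on no further choice once $\delta$ is fixed. Indeed, a change of trivialization multiplies $x$ by a unit $u$, and $D(ux)=u\,Dx+(Du)x$, where the last term is zero in $h^*T_{\PP^3}$. Two extensions of $\delta$ differ by a $\CC$-linear derivation, that is, by a vector field $\theta$, and $\theta x$ represents $dh(\theta)$, which lies in $T$. The local sections therefore glue to a section $v\in H^0(C,E)$. Applying $D$ to the identity $F(x)=0$ gives
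$$\sum_i (Dx_i)\,\frac{\partial F}{\partial x_i}(x)-G(x)=0,$$
that is, $dF(v)=G(x)$.
\end{proof}

\section{Annihilators and degree bounds}\label{sec-proof}

We keep the notation of \S\ref{sec-prelim} and turn Lemma \ref{lem-annihilate} into a lower bound for $\deg N$. We begin with classes annihilated by linear forms.

\begin{proposition}\label{prop-linear}
Let $L$ be a line bundle on $C$. Suppose that a nonzero class $\eta\in H^1(C,L(-2))$ satisfies $x_i\eta=0$ for $i=0,\dots,3$. Then $\deg L\geq e/d$.
\end{proposition}

\begin{proof}
Cover $C$ by two affine open sets $U$ and $U'$, and represent $\eta$ by a section $a$ of $L(-2)$ over $U\cap U'$. By hypothesis, there are sections $y$ and $y'$ of $L(-1)^4$ over $U$ and $U'$, respectively, such that
\begin{equation}\label{eq-cocycle}
y-y'=ax.
\end{equation}
If $x\wedge y$ were identically zero, then $x\wedge y'$ would be as well. As $x$ vanishes nowhere, we would have $y=bx$ and $y'=b'x$ for sections $b$ and $b'$ of $L(-2)$ over $U$ and $U'$. Then $a=b-b'$, contradicting $\eta\neq0$. Hence there is a point $p\in U$ at which $x(p)$ and $y(p)$ are independent, and so span a line $\Lambda\subset\PP^3$.

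Since $X$ contains no line, we can choose a point $q\in\Lambda\setminus X$. Choose a linear form $\ell$ that vanishes at $q$ but not at $h(p)$, and put
$$z=\ell(x)\,y-\ell(y)\,x.$$
By \eqref{eq-cocycle}, this expression is unchanged on $U\cap U'$ when $y$ is replaced by $y'$. It therefore defines a vector $z$ of four global sections of $L$. The vector $z(p)$ is nonzero and gives a point of $\Lambda$ at which $\ell$ vanishes. That point is $q$, so $F(z)\in H^0(C,L^{\otimes d})$ is not zero. On the other hand, on $U$ we have
$$F(z)\equiv F\bigl(-\ell(y)\,x\bigr)=(-\ell(y))^dF(x)=0 \pmod{\ell(x)},$$
and the same holds on $U'$ with $y'$ in place of $y$. Thus $F(z)$ vanishes on the divisor of $\ell(x)$, which has degree $e$. Consequently $d\deg L\geq e$.
\end{proof}

\begin{corollary}\label{cor-normal}
We have $\deg N+e\geq e/d$.
\end{corollary}

\begin{proof}
If $\xi=0$, then \eqref{eq-extension} splits. In that case $N$ is a quotient of $E$, hence of $\OO_C(1)^4$, and so $\deg N\geq e$.

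If $\xi\neq 0$, choose a monomial $P$ of largest degree $j\geq 0$ such that $P\xi\neq0$. By Lemma \ref{lem-annihilate}, it exists and $j\leq d-1$. By maximality, $x_iP\xi=0$ for every $i$. Proposition \ref{prop-linear}, applied to $\eta=P\xi$ and $L=N(j-d+2)$, gives
\[ \frac{e}{d}\leq \deg N+(j-d+2)e\leq \deg N+e. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By \eqref{eq-degree} and Corollary \ref{cor-normal},
\[ 2g-2\geq (d-5)e+(\deg N+e)\geq (d-5)e+\frac{e}{d}. \qedhere \]
\end{proof}

\begin{remark}\label{rem-scroll}
To compare Proposition \ref{prop-linear} with the scroll method, observe that $y$ and $y'$ glue modulo $x$ to a nonzero map $h^*\Omega_{\PP^3}(2)\to L$. Coskun and Riedl attach a scroll to such a map, and for general $p\in C$ the point $z(p)$ is where the ruling through $h(p)$ meets the plane $\ell=0$. The divisibility of $F(z)$ by $\ell(x)$ replaces the construction of the scroll, the computation of its degree, and its intersection with $X$. The role of lines is the same as in Brotbek's observation that, for a smooth projective variety $Y\subset\PP^n$, the bundle $\Omega_Y(2)$ is ample exactly when $Y$ contains no line \cite[Proposition 4.2]{Brotbek}.
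\end{remark}

\end{document}
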